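# Exact long-time dephasing of a qubit by a coherent impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time coherence of a qubit coupled to an ohmic spin-boson impurity without Born, Markov or secular approximations. We use a real-time expansion that is proved to converge when the damping $K$ lies below a threshold independent of time and temperature. The coherence is an exponential times a universal envelope. Including this envelope makes the master-equation solution accurate at all times, down to $T=0$, where the oscillations decay as $t^{-\alpha}$. The low-temperature dephasing rate is
$$\Gamma=\pi\alpha T+\tfrac{\pi^3}{3}KT^3\,\partial_\varepsilon^2(\alpha-2\alpha^2)+O(T^{7/2}),$$
with both coefficients exact to all orders in $K$. Here $\varepsilon$ is the impurity bias, and $\alpha$ is fixed by ground-state polarizations.

---

Two-level defects are a major source of decoherence in solid-state qubits [1]. At low temperature a defect can tunnel coherently, and its dynamics depends on the state of the qubit. Paladino, Sassetti, Falci and Weiss modelled such a defect as a spin-boson system [2]. From a Born-Markov master equation (ME) they obtained the qubit coherence as a sum of four exponentials, one of which is undamped at $T=0$. A path-integral treatment is given in Ref. [3]. Exact results exist for free-fermion impurities [4], which correspond to the overdamped point $K=\frac12$.

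There is reason to doubt the ME at long times. The two qubit states displace the slow bath modes differently, which should cause an orthogonality catastrophe [5]. Lukyanov gave the exponent for the ground-state overlap in the spin-boson model, noting that it lacked a rigorous proof [6]. Numerical renormalization supports it [7], and conformal invariance then suggests a thermal rate linear in $T$. Related power laws appear in weak-coupling renormalization of the impurity dynamics [8]. On the rigorous side, the ME is known to hold on the time scale $1/K$ [9], and for all times in systems that thermalize at a fixed $T>0$ [10]. De Roeck and Kupiainen proved relaxation to a stationary state at $T=0$ [11]. None of these results controls the decaying qubit coherence at long times and low temperatures.

Here we derive that coherence with error bounds uniform in $t$ and $T$. We then compute the frequency and the rate through order $T^3$, to all orders in $K$. To our knowledge, the real-time theorem is new, as are the $T^2$ and $T^3$ coefficients for $K\neq\frac12$. The division of time into blocks followed by a polymer expansion is taken from Ref. [11]. The idea that a single long bath contraction governs long-time tails goes back to Sassetti and Weiss [12].

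***Model.***— We set $\hbar=k_B=\omega_c=1$, where $\omega_c$ is the bath cutoff. For the qubit states $\sigma_z=\pm1$, the impurity and its bath evolve with
$$
\mathcal H_\pm=-\tfrac12(\varepsilon\pm v)\tau_z-\tfrac12\Delta\tau_x-\tfrac12\hat X\tau_z+\mathcal H_B,\qquad \Delta>0. \tag{1}
$$
The bath coordinate $\hat X$ has power spectrum $S(\omega)=2\pi K\omega f(\omega)\coth(\omega/2T)$. The cutoff $f$ is a positive, even Schwartz function with $f(0)=1$. The bath starts in equilibrium and the impurity in an arbitrary state $\rho$.

Write $\langle\hat X(t)\hat X(0)\rangle=C'(t)+iC''(t)$, and define the superoperators $\xi\rho=\frac12[\tau_z,\rho]$ and $\eta\rho=\frac12\{\tau_z,\rho\}$. Wick's theorem gives the normalized coherence $D(t)=\langle\sigma_-(t)\rangle/\langle\sigma_-(0)\rangle$ as a time-ordered exponential,
$$
\begin{aligned}
D(t)&={\rm Tr}\,\mathsf T\exp\Big[\int_0^t\!ds\,\mathcal L_0-\int_0^t\!ds\!\int_0^s\!ds'\,W(s,s')\Big]\rho,\\
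W(s,s')&=\xi(s)\big[C'(s-s')\,\xi(s')+iC''(s-s')\,\eta(s')\big].
\end{aligned} \tag{2}
$$
The generator $\mathcal L_0$ describes the undamped motion and contains the bias through the term $i\varepsilon\xi$. In the Hilbert-Schmidt norm, $e^{t\mathcal L_0}$ is unitary and $\|\xi\|,\|\eta\|\le1$.

Define
$$
t_T=\frac{1-e^{-2\pi Tt}}{2\pi T},\qquad J(t)=2K\,\partial_t^2\ln t_T=-\frac{2K(\pi T)^2}{\sinh^2\pi Tt},
$$
so that $t_T=t$ at $T=0$. The function $C''$ decays faster than any power. The function $C'$ is the distribution $2K\partial_t^2\ln\sinh\pi T|t|$ convolved with the Fourier transform of $f$, which is even and has unit integral. Hence, uniformly for bounded $T$,
$$
|W|\equiv|C'|+|C''|\le\frac{cK}{1+t^2},\qquad |C'-J|+|C''|\le\frac{cK}{t^4}\quad(t\ge1). \tag{3}
$$

The ME generator $\mathcal L_{\rm ME}$ is $\mathcal L_0$ plus the secular part of
$$
R=-\int_0^\infty\!du\;e^{-u\mathcal L_0}\xi e^{u\mathcal L_0}\big[C'(u)\xi+iC''(u)\eta\big].
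$$
This is the equation of Ref. [2], with Lamb shifts retained and the full secular approximation. We call its solution $D_{\rm ME}(t)$.

We work on a compact temperature interval $I$ on which one simple eigenvalue $\lambda_{\rm ME}$ has strictly the largest real part. Some interval $[0,T_0]$ always qualifies. Indeed, at $T=0$ the generator is triangular, the coherence between the two impurity ground states is undamped, and the other three modes decay. Constants may depend on $\varepsilon,v,\Delta,f$ and $I$. Except in step (v), they do not depend on $K$. They never depend on $t$ or $T$. We write $\tilde K=K\ln(1/K)$.

***Method and analytic results.***—

*(i) Propagation over one block.* Let $\ell=L/K$, with $L$ to be fixed below. For $t\le3\ell$, the impurity propagator in Eq. (2) satisfies
$$
\mathcal T(t)=e^{t\mathcal L_{\rm ME}}+O(\tilde K). \tag{4}
$$
This is a quantitative form of Davies' limit [9]. To prove it, note that the absolute values of all diagrams sum to at most $e^{cL}$. Diagrams containing two overlapping contractions contribute at most
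$$
e^{cL}\,t\int_0^t\!\!\int_0^t du\,du'\,(u+u')\,|W|(u)\,|W|(u')=O(\tilde K).
$$
In the remaining diagrams, keep the starting times of the contractions ordered but let their lengths run over $(0,\infty)$. This adds only configurations in which a contraction covers another starting time or the time $t$. These again have weight $O(\tilde K)$. The resulting sum is $e^{t(\mathcal L_0+R)}$, and averaging out the oscillating part of $R$ costs $O(K)$.

Let $P=|r\rangle\langle l|$ project on the slowest ME mode. Given a small $\kappa>0$, choose first $L$ large and then $K$ small. Then
$$
\mathcal T(t)=e^{\lambda_{\rm ME}t}\,[P+O(\kappa)],\qquad \ell\le t\le2\ell. \tag{5}
$$

Two kinds of perturbation will be needed:

- Complex sources $iy(s)\xi+iy'(s)\eta$ added to $\mathcal L_0$, with small $L^1$ norm on every interval of length $2\ell$. A small complex shift of $\varepsilon$ is a special case.
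- Changes $\delta C$ of the bath kernel for which $\ell\int_0^\infty(1+t)^{3/4}|\delta C|\,dt$ is small. Any $\delta C=O(\min\{\sigma^2,t^{-2}\})$ qualifies when $\sigma$ is small enough.

The bound $e^{cL}$ on the diagrams shows that Eq. (5) survives both.

*(ii) A convergent expansion.* Divide $[0,t]$ into blocks $B_0,\dots,B_{n+1}$. The $n$ interior blocks have length $\ell$, and the two end blocks have lengths in $[\ell,2\ell]$.

By linearity we may replace $\rho$ and ${\rm Tr}$ in Eq. (2) by bounded vectors $|r'\rangle$ and $\langle l'|$ with $\langle l|r'\rangle=\langle l'|r\rangle=1$, since such vectors span. Call the resulting amplitude $Z(t)$. Let $z_i=\langle l|\mathcal T_i|r\rangle$ be the amplitude of block $i$, with $r'$ and $l'$ used at the ends.

Resum all contractions internal to a block, and insert $P+(1-P)$ between consecutive blocks. Each term is then labelled by a multigraph on the blocks, with two kinds of edge:

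- A *link* is a contraction between blocks $i\ne j$. Its length is $|e|=|i-j|$.
- A *bond* is an insertion of $1-P$. Its length is $|e|=1$.

Since $P$ has rank one, each term divided by $\prod_iz_i$ factorizes over the connected components $\gamma$ of its graph.

We now bound the weight $w(\gamma)$ of a component. A block carrying link ends has norm at most $e^{cL}|z_i|$, whatever the number of insertions. Any other block of $\gamma$ touches a bond and has norm at most $c|z_i|$. By Eq. (5), a bond gains a factor $O(\kappa)$ from the block that follows it, provided that block has no link end. If it has one, we borrow the factor $\kappa$ from that link. Each link is charged at most twice. Thus $|w(\gamma)|\le\prod_ew_e$, where
$$
w_e=c\kappa\quad\text{for a bond},\qquad w_e=M\int_{B_i}\!\int_{B_j}|W|\quad\text{for a link},
$$
and $M$ depends on $L$ and $\kappa$. By Eq. (3), the double integral is $O(\tilde K)$ for adjacent blocks and $O(K/|e|^2)$ otherwise. Therefore
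$$
\sum_{e\ni i}|e|^{3/4}w_e\le c\,(\kappa+M\tilde K), \tag{6}
$$
which can be made arbitrarily small. The perturbations of step (i) keep it small.

We use the Kotecký-Preiss theorem [13] in the following form. Let $V(\gamma)$ be the number of blocks in $\gamma$. Suppose that majorants $\hat w\ge|w|$ satisfy $\sum_{\gamma\ni i}\hat w(\gamma)e^{V(\gamma)}\le1$ for every block $i$. Then the Mayer series for the logarithm of the sum over disjoint components converges absolutely. Its terms involving block $i$, evaluated with $\hat w$, have absolute sum at most 1.

Take $\hat w=\Lambda(\gamma)\prod_ew_e$ with $\Lambda=\prod_e4|e|^{3/4}$. Explore a connected multigraph from block $i$, treating an edge that returns to a visited block as a leaf. This encodes a graph with $k$ edges as one of at most $4^k$ plane trees with labelled edges. Since $V\le k+1$, the hypothesis follows from Eq. (6). Grouping the Mayer terms by the union $G$ of their edges gives
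$$
\ln Z=\sum_i\ln z_i+\sum_{G\ \rm connected}\Phi(G),\qquad \sum_{G\ni i}\|\Phi(G)\|\,\Lambda(G)\le1. \tag{7}
$$
Here $\|\cdot\|$ is the supremum over the allowed sources. The term $\Phi(G)$ depends only on the blocks of $G$, and is analytic in the perturbations. Without perturbations of the kernel, graphs containing a link contribute only $O(\tilde K)$ to the second sum in Eq. (7). This is because all link weights can be multiplied by a small constant times $1/\tilde K$ without spoiling convergence.

Let $G$ have $k$ edges, total length $d$, and longest edges $e_1,e_2$. Put $d'=d-|e_1|$. Since $d\le k|e_1|$ and $d'\le k|e_2|$,
$$
(k+1)^2\big[(1+d)^{3/4}+(1+d')(1+d)^{1/2}\big]\le c\,\Lambda(G). \tag{8}
$$

Source derivatives of $\ln Z$ generate correlation functions of $\xi$ and $\eta$. By Cauchy's estimate, a graph contributes at most $c\|\Phi(G)\|$ to them, and only if it contains the blocks of all the insertions. The correlations therefore converge when both ends of the time interval recede. The limits are translation invariant, because the grid can be shifted by changing the end blocks. We write $\mu=\langle\xi\rangle$ and $\chi(s-s')=\langle\xi(s)\xi(s')\rangle-\mu^2$. Equations (7) and (8) give
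$$
\sum_j(1+|j|)^{3/4}\sup_{B_j\times B_0}|\chi|\le c. \tag{9}
$$
The correlations involving $\eta$ are bounded as well.

*(iii) Time dependence.* For $0\le u\le\ell$, compute $Z(t+u)/Z(t)$ by lengthening the last block. Only graphs containing that block contribute, so the ratio converges as $t\to\infty$. The limit is continuous and multiplicative in $u$, and hence has the form $e^{\lambda u}$.

Let $\sum'$ denote a sum over bulk graphs modulo translations. The bulk contribution to $\ln Z$ per block is $p=\ln z+\sum'\Phi$. Both $p$ and $\lambda\ell$ lie within distance 1 of $\lambda_{\rm ME}\ell$, and their exponentials agree. Thus $\lambda=p/\ell$, independently of $r'$ and $l'$. Differentiating $t^{-1}\ln Z$ with respect to $\varepsilon$ gives
$$
\partial_\varepsilon\lambda=i\mu,\qquad\partial_\varepsilon^2\lambda=-\int_{-\infty}^\infty\chi\,du .
$$

A graph has $n-\min\{n,{\rm diam}\,G\}$ translates among the interior blocks. Hence
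$$
\ln Z=np+\beta-{\sum_G}'\min\{n,{\rm diam}\,G\}\,\Phi(G)+O(n^{-3/4}), \tag{10}
$$
where $\beta$ collects the contributions of the two ends and does not depend on $n$.

The difference $\sum_e\min\{n,|e|\}-\min\{n,{\rm diam}\,G\}$ lies between 0 and $d'$, and it is independent of $n$ once $n\ge d$. By Eq. (8), we may therefore replace the sum in Eq. (10) by $\sum_j\min\{n,j\}\,q_j$, at the cost of a bounded constant and an error $O(n^{-1/2})$. Here $q_j$ is $\sum'\Phi(G)$ weighted by the number of edges of length $j$ in $G$.

For $j\ge2$ these edges are links. Counting them amounts to differentiating $\ln Z$ with respect to the strength of the link between $B_0$ and $B_j$. Thus
$$
q_j=-\int_{B_j}\!\int_{B_0}\langle W\rangle=-\mu^2(\psi_{j+1}-2\psi_j+\psi_{j-1})+q_j', \tag{11}
$$
where $\psi_j=2K\ln t_T$ at $t=j\ell$. Equations (3) and (9) imply $\sum_{j\ge2}j^{3/2}|q_j'|\le cK$. The $q_j'$ therefore also contribute only a constant plus $O(n^{-1/2})$. The main term telescopes:
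$$
\sum_{j\ge2}\min\{n,j\}(\psi_{j+1}-2\psi_j+\psi_{j-1})=-\psi_n+2\psi_1-\psi_2 .
$$
We have $\psi_1,\psi_2=O(\tilde K)$, and replacing $n\ell$ by $t$ in $\psi_n$ costs $O(K/n)$. The overall amplitude cannot depend on the lengths of the end blocks, because $Z(t+u)/Z(t)\to e^{\lambda u}$. For $Kt\ge1$ we obtain
$$
\boxed{\;D(t)=e^{\lambda t}\,t_T^{-\alpha_T}\Big[A+O\big((Kt)^{-1/2}\big)\Big],\qquad\alpha_T=-2K(\partial_\varepsilon\lambda)^2 .\;} \tag{12}
$$

To compare with the ME, let $Z^0$ and $p^0$ be the amplitude and bulk contribution with all links removed. Applying the preceding estimates only to graphs that contain links gives
$$
\ln(Z/Z^0)=n(p-p^0)-\alpha_T\ln t_T+O(\tilde K),\qquad p-p^0=O(\tilde K).
$$
Now $Z^0$ is a product of block propagators. By Eqs. (4) and (5), $p^0=\lambda_{\rm ME}\ell+O(\tilde K)$. The leading projector and the remaining part of $e^{-p^0}\mathcal T(\ell)$ differ from their ME counterparts by $O(\tilde K)$. The remaining part has norm below $\frac12$, so this estimate also holds for all powers of the block propagator. Using Eq. (4) directly for $t\le3\ell$, we find, for every $t\ge0$,
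$$
\boxed{\;D(t)=e^{(\lambda-\lambda_{\rm ME})t}\,(1+t_T)^{-\alpha_T}\Big[D_{\rm ME}(t)+O(\tilde K)\,\big|e^{\lambda_{\rm ME}t}\big|\Big].\;} \tag{13}
$$
In addition, $\lambda-\lambda_{\rm ME}=O(K\tilde K)$, and $A$ equals the weight of the slowest ME mode up to $O(\tilde K)$.

*(iv) Zero temperature.* From here on, $0\in I$. Smoothly switch off the coupling to the modes with $\omega\lesssim\sigma$. This changes the kernel by $O(\min\{\sigma^2,t^{-2}\})$, so the expansion still applies, with an exponent $\lambda^\sigma$.

With this gap, $\mathcal H_\pm$ have ground states of energies $E_\pm^\sigma$. Both are strictly positive in the representation that diagonalizes $\tau_z$ and the oscillator coordinates [14]. In particular, they are not orthogonal.

Consider $F(t)=\langle\Psi'|e^{i\mathcal H_-t}\,O\,e^{-i\mathcal H_+t}|\Psi\rangle$, where $O$ acts on the impurity. First let $\Psi$ and $\Psi'$ be products of impurity states with bath coherent states whose amplitudes are small, smooth and compactly supported. Their only effect in Eq. (2) is an overall factor and a small integrable source $y(s)$. This source does not change the limiting ratio of step (iii). As $F$ is bounded,
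$$
F(t+u)-e^{\lambda^\sigma u}F(t)\to0\qquad(t\to\infty).
$$
These vectors span a dense subspace, so by unitarity the limit holds for all $\Psi,\Psi'$. Choosing the two ground states and $O=1$ gives $\lambda^\sigma=-i(E_+^\sigma-E_-^\sigma)$.

Now let $\sigma\to0$. The exponent converges by Eq. (7). The energies converge to $E_\pm=\inf{\rm spec}\,\mathcal H_\pm$, because the omitted coupling is form bounded by $O(\sqrt\sigma)(\mathcal H_B+1)$. In terms of the ground-state polarizations $m_\pm=-2\partial_\varepsilon E_\pm$, the zero-temperature values are
$$
\lambda_0=-i(E_+-E_-),\qquad\mu_0=\tfrac12(m_+-m_-),\qquad\alpha\equiv\alpha_0=\tfrac K2(m_+-m_-)^2. \tag{14}
$$

*(v) Low temperatures.* We now fix $K$. The thermal part of the kernel is
$$
N(u)=\int d\omega\,\hat N(\omega)e^{-i\omega u},\qquad\hat N(\omega)=\frac{2K|\omega|f(\omega)}{e^{|\omega|/T}-1}.
$$
It is $O(\min\{T^2,u^{-2}\})$. For small $T$ we may therefore expand with the interpolating kernel $C'_\nu=C'_{T=0}+\nu N$, where $0\le\nu\le1$. Differentiating $t^{-1}\ln Z$ gives
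$$
\partial_\nu\lambda=-\int_0^\infty N(u)\,[\mu^2+\chi(u)]\,du .
$$
Set $a=2\pi KT$ and $b=\pi^2KT^2/3$. Then $\int_0^\infty N\,du=a$ and $N(0)=2b+O(T^4)$. Let $\varphi(u)=N(0)-N(u)$, and let primes on $\lambda$ denote $\partial_\varepsilon$. We obtain
$$
\partial_\nu\lambda=a\lambda'^2+b\lambda''+\int_0^\infty\varphi\,\chi\,du+O(T^4). \tag{15}
$$
The moments of $\hat N$ give $|\partial_u\varphi|\le c\min\{T^3,T^4|u|\}\le cT^{7/2}|u|^{1/2}$. We claim that
$$
\int_0^\infty\varphi\,\chi\,du=-\lambda''^2\int_0^\infty\varphi\,C'_\nu\,du+O(T^{7/2}). \tag{16}
$$

To prove this, write $\chi(x-x')=\sum_G\Phi_G(x,x')$, where $\Phi_G=-\delta^2\Phi(G)/\delta y(x)\delta y(x')$. Single blocks count as graphs without edges. We average $x$ over $B_0$ and integrate over $x'$.

Call a link *separating* if removing it disconnects $x$ from $x'$. If the longest edge is a separating link, then $\big||x-x'|-\ell|e_1|\big|\le\ell(1+d')$. Otherwise $|x-x'|\le\ell(2+d')$. In both cases,
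$$
\Big|\varphi(x-x')-\sum_{e\ \rm separating}\varphi(\ell|e|)\Big|\le cT^{7/2}(1+d')(1+d)^{1/2}.
$$
By Eqs. (7) and (8), this error sums to $O(T^{7/2})$.

It remains to sum over graphs with a marked separating link $e$. The derivative of $\ln Z$ with respect to the strength of $e$ is $-\iint\langle W\rangle$. Split $\langle W\rangle$ into a product of means and a connected part. Differentiate with respect to $y(x)$ and $y(x')$, and compare the terms graph by graph. When $e$ is separating, only the product of means survives, with one derivative acting on each factor. These graphs therefore sum to
$$
-\iint ds\,ds'\;\Phi_{G_1}(x,s)\,C'_\nu(s-s')\,\Phi_{G_2}(s',x')
$$
over *disjoint* graphs $G_1,G_2$. There is a similar term with $C''$, which contributes $O(T^{7/2})$ because $C''$ decays rapidly.

For overlapping pairs, $|e|\le d(G_1)+d(G_2)$. Adding them changes the sum by at most
$$
cT^{7/2}\sum_{j\le d(G_1)+d(G_2)}j^{-2}j^{3/2}\le cT^{7/2}\,[d(G_1)+d(G_2)]^{1/2}
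$$
times their weights, which is summable by Eq. (8). The sums over $G_1$ and $G_2$ are now independent, and each gives $\int\chi=-\lambda''$. Finally, replacing $\varphi(\ell|e|)$ by $\varphi(s-s')$ costs $cT^{7/2}\sum_jj^{-3/2}$. This proves Eq. (16).

The spectrum of $C'_\nu$ is $\hat C_\nu=K|\omega|f+\nu\hat N$. Parseval's formula gives
$$
\begin{aligned}
I_\nu\equiv\int_0^\infty\varphi\,C'_\nu\,du&=\pi\Big[N(0)\hat C_\nu(0)-\int\hat N\hat C_\nu\,d\omega\Big]\\
&=K^2T^3\Big[-\tfrac{4\pi^3}{3}\nu+8\pi\zeta(3)(2\nu-1)\Big]+O(T^5).
\end{aligned}
$$
Hence $\int_0^1I_\nu\,d\nu=-ab+O(T^5)$. Equation (15) has become a closed flow equation,
$$
\partial_\nu\lambda=a\lambda'^2+b\lambda''-I_\nu\lambda''^2+O(T^{7/2}). \tag{17}
$$

All estimates hold for $\varepsilon$ in a complex disc independent of $T$. The remainders can therefore be differentiated, and Eq. (17) can be iterated starting from $\lambda_0$. The term of order $T$ is $\nu a\lambda_0'^2$. The term of order $T^2$ is $\nu b\lambda_0''+2\nu^2a^2\lambda_0'^2\lambda_0''$. One more iteration gives, at $\nu=1$,
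$$
\lambda=\lambda_0+a\lambda_0'^2+b\lambda_0''+\tfrac23a^2(\lambda_0'^3)'+ab\,(\lambda_0'^2)''+\tfrac13a^3(\lambda_0'^4)''+O(T^{7/2}).
$$
Inserting $\lambda_0'=i\mu_0$, we find the rate $\Gamma=-{\rm Re}\,\lambda$ and the frequency:
$$
\boxed{\;\Gamma=\pi\alpha T+\frac{\pi^3}{3}KT^3\,\partial_\varepsilon^2(\alpha-2\alpha^2)+O(T^{7/2}),\;} \tag{18}
$$
$$
\boxed{\;{\rm Im}\,\lambda=E_--E_++\frac{\pi^2}{3}KT^2\,\partial_\varepsilon\big[\mu_0(1-4\alpha)\big]+O(T^{7/2}).\;} \tag{19}
$$

Our main results are Eqs. (12)–(14), (18) and (19). They hold for all $0<K\le K_0$, where $K_0>0$ depends only on $\varepsilon,v,\Delta,f$ and $I$. The coupling $v$ is arbitrary, and the resonance $v=\varepsilon$ is included.

The coefficients can be checked independently at $K=\frac12$, which lies outside the range of the proof. There, for $|\mu_0|<\frac12$, the free-fermion solution [4] reads
$$
\lambda=\int\frac{dE}{2\pi}\ln\big[1-n_F(E)+n_F(E)\,e^{2\pi i\mu_0(\varepsilon+E)}\big],
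$$
where $n_F$ is the Fermi function. With $w=2\pi i\mu_0(\varepsilon)$, its Sommerfeld expansion is
$$
\lambda-\lambda_0=\frac1{2\pi}\Big[\frac T2w^2+\frac{T^2}{6}\partial_\varepsilon(w^3+\pi^2w)+\frac{T^3}{24}\partial_\varepsilon^2(w^4+2\pi^2w^2)+\dots\Big].
$$
This agrees term by term with Eqs. (18) and (19).

***Discussion of the results.***— At $T=0$, Eq. (12) gives
$$
D(t)\simeq A\,e^{-i(E_+-E_-)t}\,t^{-\alpha}.
$$
As $K\to0$, $m_\pm\to\cos\theta_\pm$ with $\cot\theta_\pm=(\varepsilon\pm v)/\Delta$. Thus $\alpha>0$ at weak damping whenever $v\ne0$. The undamped oscillation of Ref. [2] persists only while $\alpha\ln t\ll1$, and the qubit eventually dephases completely. The exponent is the one given in Ref. [6], established here pointwise in real time.

No adjustment of the four ME eigenvalues and weights can reproduce this power law. Equation (13) shows that two corrections suffice: the exact slow exponent and the envelope $(1+t_T)^{-\alpha_T}$. The remaining error is $O(K\ln(1/K))$ relative to the slowest mode at all times, so the beatings and the dependence on preparation found in Ref. [2] are retained.

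At low temperature the envelope combines with the linear term of Eq. (18) into the X-ray edge form $(\pi T/\sinh\pi Tt)^\alpha$. To lowest order in $K$, that term is
$$
\tfrac12\pi KT(\cos\theta_+-\cos\theta_-)^2,
$$
which is the pure dephasing rate of Ref. [2]. Equation (18) shows that all higher orders are absorbed into the exact polarizations.

The $T^3$ term is absent from the ME, whose other thermal corrections are activated. It contains the scattering of thermal bosons by the impurity, and it can have either sign. Its part proportional to $\alpha^2$ starts at order $v^4$ and is a non-Gaussian effect of the impurity on the qubit.

Large values of $\alpha$ are also covered in a suitable bath. Add a second ohmic component of any strength $K'$ with a sufficiently small cutoff $\sigma$. At low $T$ it changes the kernel by $O(\min\{\sigma^2,t^{-2}\})$, so the expansion still converges. Equations (12), (14), (18) and (19) then hold with $K+K'$ in place of $K$, and with constants depending on $\sigma$.

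The results have definite limits. We give no numerical value for $K_0$, and we have not proved the formulas for strong damping with a single broad cutoff. The remainders in Eqs. (18) and (19) have $K$-dependent constants. Temperatures at which the two slowest ME rates cross are excluded. The three fast modes are obtained only to the accuracy of Eq. (13).

If the qubit is regarded as a probe of the impurity, the results give a direct test of the model. The slope of the zero-temperature Ramsey frequency with respect to the bias measures $\mu_0$. The limit of $\Gamma/T$ then fixes $K$. The $T^2$ shift, the $T^3$ broadening and the zero-temperature power law follow with no free parameter.

In summary, a convergent real-time expansion determines the asymptotic dephasing caused by a weakly damped coherent impurity. It corrects the master equation uniformly in time and temperature, and it expresses the decay exponent through order $T^3$ in terms of ground-state properties alone.
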